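\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}

\newcommand{\Log}{\operatorname{Log}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ax}{\operatorname{ax}}
\newcommand{\ue}{\operatorname{ue}}
\newcommand{\lo}[1]{\mathbf{#1}}
\newcommand{\K}{\lo{K}}

\begin{document}

\begin{frontmatter}

\title{Finite axiomatizability of products with tabular modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taking the product with a tabular modal logic preserves decidability and local tabularity. We settle the corresponding transfer problem for finite axiomatizability in the negative, and prove two main results: (1) a decidable condition on a tabular logic $T$ is necessary and sufficient for $T\times\K$ to be finitely axiomatizable, and (2) there is a five-element poset $P$ such that, for every canonical extension $L$ of $\lo{K4}$, the product $\Log P\times L$ is finitely axiomatizable if and only if $L$ is tabular. The condition in (1) holds for all finite chains and all frames with at most two points, and fails for the three-element cluster. The proof of (2) also shows that $\Log P\times\lo{S5}$, which is decidable, locally tabular and canonical, has no axiomatization by canonical formulas.
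\end{abstract}

\begin{keyword}
products of modal logics \sep tabular logics \sep finite axiomatizability \sep canonicity \sep finitely-valued modal logics
\MSC 03B45 \sep 03B62 \sep 03B50
\end{keyword}

\end{frontmatter}

\section{Introduction}

The product of two modal logics is defined semantically, as the logic of the Cartesian products of their frames, and it need not inherit a finite axiomatization from its factors. For instance, $\K\times\K$ and $\lo{S5}\times\lo{S5}$ are finitely axiomatizable, whereas $\lo{K4.3}\times\K$ is not.

The basic positive result is due to Gabbay and Shehtman~\cite{GS}: the product of two Horn axiomatizable logics is obtained by adding commutativity and Church--Rosser axioms to the axioms of the factors (see also~\cite{GKWZ}). Kurucz and Marcelino~\cite{KM} found the first recursively enumerable two-dimensional products of finitely axiomatizable logics that are not finitely axiomatizable. Their examples have a linear factor. Hampson, Kikot, Kurucz and Marcelino~\cite{HKKM} gave further examples involving the logic of the difference operator. In these examples both factors have arbitrarily large rooted frames.

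The simplest products are those $T\times L$ in which $T$ is \emph{tabular}, that is, the logic of a single finite frame. They have good transfer properties. If $L$ is locally tabular, so is $T\times L$ (see~\cite{GSS,SS}). If $L$ is decidable, so is $T\times L$, because it is a finitely-valued modal logic over the frames of $L$ and such logics translate into two-valued ones~\cite{Tho,BCN}. Since every tabular logic is finitely axiomatizable, it is natural to ask whether finite axiomatizability transfers as well. As far as we know, this has remained unanswered even for $L=\K$ and $L=\lo{S5}$.

The purpose of this paper is to answer that question and to locate the boundary. We prove two main results. The first fixes $L=\K$ and lets $T$ vary: $T\times\K$ is finitely axiomatizable exactly when $T$ has what we call the \emph{realization property}. This property is decidable, and it implies that $T\times L$ is finitely axiomatizable for every finitely axiomatizable Horn logic $L$. The second result fixes $T$, the logic of a five-element poset, and lets $L$ vary: among the canonical transitive logics $L$, only the tabular ones give a finitely axiomatizable product. For all the others, and for every Kripke complete logic contained in $\lo{S5}$, $\lo{GL}$ or $\lo{Grz}$, each axiomatization of the product contains non-canonical formulas in infinitely many variables.

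Several ingredients come from earlier work. Our axioms are variants of the Jankov--Fine frame formulas (see~\cite{CZ}), and we use Horn conditions in the spirit of~\cite{GS}. The new point in the first result is a lifting lemma which reduces all obstructions to ones of bounded size. The second result links axiomatizability with graph colouring, an idea that goes back to Hughes~\cite{Hughes}, and treats canonical axioms by the method of Hodkinson and Venema~\cite{HV}. That method has been applied to products in dimension at least three~\cite{BH}. Here there are two dimensions, and one of them has five points.

The paper is organized as follows. \S\ref{pre} fixes the terminology, and \S\ref{trans} translates relations between finite frames into bimodal formulas. \S\ref{main} contains the main results: the criterion for $\K$ in \S\ref{sK}, the five-element poset in \S\ref{sP}, and the dichotomy for transitive logics in \S\ref{sK4}. \S\ref{app} gives some applications, and \S\ref{con} lists the questions that remain.

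\section{Preliminaries}\label{pre}

We refer to~\cite{CZ} for basic modal logic. All logics are normal and consistent. A \emph{frame} is a non-empty set with a binary relation $R$, and $R(x)$ is the set of successors of $x$; we use the same notation for arbitrary binary relations. The \emph{cone} $A_x$ is the subframe of $A$ generated by $x$. If $A=A_x$, then $A$ is \emph{rooted} and $x$ is a \emph{root}. A \emph{p-morphism} is a map $f\colon A\to B$, not necessarily onto, such that $f[R(x)]=R(f(x))$ for all $x$. It maps $A_x$ onto $B_{f(x)}$, and if it is injective, it is an isomorphism onto its image. An \emph{$L$-frame} is a frame in which $L$ is valid, and $\Log A$ is the set of formulas valid in $A$.

A \emph{descriptive frame} is a frame with a Stone topology in which every $R(x)$ is closed and the set of predecessors of every clopen set is clopen. Validity in a descriptive frame refers to clopen valuations. A formula or a logic is \emph{canonical} if its validity in a descriptive frame always implies its validity in the underlying frame. A canonical logic $L$ is valid in its canonical frame, and in the ultrafilter extension $\ue A$ of every $L$-frame $A$. All these notions extend to \emph{bimodal} frames, which carry two relations $R_1,R_2$ interpreting $\Box_1,\Box_2$.

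The \emph{product} $G\times H$ of two frames is the bimodal frame on their Cartesian product with
\[
R_1(x,y)=R(x)\times\{y\},\qquad R_2(x,y)=\{x\}\times R(y).
\]
We call $G\times\{y\}$ the \emph{row} $y$ and identify it with $G$. For Kripke complete logics $T$ and $L$, the product $T\times L$ is the set of formulas valid in all $G\times H$, where $G$ is a $T$-frame and $H$ is an $L$-frame. A set of formulas \emph{axiomatizes} the least logic containing it. The \emph{vertical depth} of a formula is the nesting depth of $\Box_2$ and $\Diamond_2$ in it.

By a \emph{Horn logic} we mean a canonical logic whose class of frames is defined by universal Horn sentences together with variable-free modal formulas. Examples are $\K$, $\lo{KD}$, $\lo{KT}$, $\lo{KB}$, $\lo{K4}$, $\lo{S4}$ and $\lo{S5}$.

From now on $T=\Log F$, where $F$ is a frame with $n<\omega$ points. We use the following standard facts (see~\cite[Ch.~12]{CZ}).
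\begin{itemize}
\item The rooted $T$-frames are the images of the cones of $F$ under p-morphisms. In particular, they have at most $n$ points. A frame is a $T$-frame iff all its cones are.
\item $T$ is finitely axiomatizable, canonical and locally tabular, and its frames form an elementary class. The same holds for tabular bimodal logics.
\end{itemize}
A rooted $T$-frame $G$ is \emph{maximal} if every p-morphism from a rooted $T$-frame onto $G$ is an isomorphism. Every rooted $T$-frame is the image of a maximal one: take a rooted $T$-frame of largest size that maps onto it.

\section{Translating relations between finite frames into formulas}\label{trans}

In this section we express by a formula what it takes for a relation to be the image of one vertical step in a product frame.

\begin{Def}
A \emph{run} in a frame $M$ is a p-morphism $f\colon G\to M$ whose domain is a rooted $T$-frame. Let $Z\subseteq M\times N$. For runs $f\colon G\to M$ and $g\colon G\to N$, we write $fZg$ if $g(x)\in Z(f(x))$ for all $x\in G$. The run $f$ \emph{realizes} $Z$ if, for all $x\in G$ and $u\in Z(f(x))$, there is a run $g\colon G\to N$ with $fZg$ and $g(x)=u$. We call $g$ a \emph{witness} for $x$ and $u$.

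A \emph{step} is a triple $s=\langle C,Z,N\rangle$, where $C$ is a rooted $T$-frame, $N$ is a finite $T$-frame and $Z\subseteq C\times N$. Its \emph{size} is $|N|$. It is \emph{realizable} if some run onto $C$ realizes $Z$.
\end{Def}

We code a map with finitely many values by one variable for each value, and impose the partition conditions under a bounded number of boxes, as in the translations of finitely-valued modal logics in~\cite{Tho,BCN}. Variables $\bar q=(q_u)_{u\in N}$ \emph{describe} a map $g\colon A\to N$ on a subset $A$ of a model if, for $x\in A$, $q_u$ is true at $x$ iff $g(x)=u$. Put
\[
\nabla_i\Phi=\Box_i\bigvee\Phi\wedge\bigwedge_{\varphi\in\Phi}\Diamond_i\varphi,\qquad \Box_i^{\le k}\varphi=\bigwedge_{j\le k}\Box_i^j\varphi.
\]
For finite frames $M,N$ and $Z\subseteq M\times N$, let
\begin{align*}
\delta_N(\bar q)&=\bigvee_{u\in N}q_u\wedge\bigwedge_{u\ne v}\neg(q_u\wedge q_v)\wedge\bigwedge_{u\in N}\bigl(q_u\to\nabla_1\{q_v\mid v\in R(u)\}\bigr),\\
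\sigma_Z(\bar p,\bar q)&=\Box_1^{\le n}\Bigl(\delta_M(\bar p)\wedge\Box_2\delta_N(\bar q)\wedge\bigwedge_{c\in M}\bigl(p_c\to\nabla_2\{q_u\mid u\in Z(c)\}\bigr)\Bigr).
\end{align*}
Observe that $\delta_N(\bar q)$ holds throughout a set $A$ closed under $R_1$ iff $\bar q$ describe a p-morphism from $\langle A,R_1\rangle$ to $N$.

\begin{Lem}\label{read}
Let $G$ be a $T$-frame with root $a$, and suppose that $\sigma_Z(\bar p,\bar q)$ is true at $(a,y)$ in a model on $G\times H$. Then $\bar p$ describe a run $f\colon G\to M$ in row $y$, and $\bar q$ describe a run $g_{y'}\colon G\to N$ in each row $y'\in R(y)$. Moreover, $f$ realizes $Z$, with witnesses among the $g_{y'}$.
\end{Lem}

\begin{proof}
Since $|G|\le n$, the formula under $\Box_1^{\le n}$ holds throughout row $y$. Its first two conjuncts give $f$ and the $g_{y'}$. The boxes in the third conjunct say that $fZg_{y'}$ for all $y'\in R(y)$, and the diamonds supply the witnesses.
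\end{proof}

For a step $s=\langle C,Z,N\rangle$, fix a root $c_0$ of $C$ and, with $\bar p$ and $\bar q$ disjoint, put
\[
\ax(s)=\neg\bigl(p_{c_0}\wedge\sigma_Z(\bar p,\bar q)\bigr).
\]

\begin{Lem}\label{ax}
Let $s=\langle C,Z,N\rangle$ be a step.
\begin{enumerate}
\item If $s$ is not realizable, then $\ax(s)\in T\times\K$.
\item Let $U$ be a bimodal frame such that $C$ is a cone of $\langle U,R_1\rangle$. Let $h\colon\langle U,R_1\rangle\to N$ be a p-morphism with $Z(c)=h[R_2(c)]$ for all $c\in C$. If $\bar p$ describe the identity on $C$ and $\bar q$ describe $h$ on $U$, then $\ax(s)$ is false at $c_0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Suppose that $\ax(s)$ fails at $(a,y)$ in $G\times H$, where $G$ is a $T$-frame. We may replace $G$ by $G_a$. The run $f$ of Lemma~\ref{read} realizes $Z$, and it is onto because $f(a)=c_0$. (2) is immediate from the definition of $\sigma_Z$.
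\end{proof}

\section{Finite axiomatizability}\label{main}

We now establish the main results. We first determine the tabular logics whose product with $\K$ is finitely axiomatizable. Then we fix one tabular logic and vary the other factor.

\subsection{When is the product with $\K$ finitely axiomatizable?}\label{sK}

Two runs onto the same frame may realize different steps. The following condition says that, for runs with a maximal domain, the choice never matters.

\begin{Def}
$T$ has the \emph{realization property} if every realizable step $\langle C,Z,N\rangle$ is realized by every run from a maximal frame onto $C$.
\end{Def}

Put $b=2^{4n^2}$. Let $\Sigma_T$ be the finite set consisting of one formula $\ax(s)$ for each isomorphism type of non-realizable step $s$ of size at most $b$.

\begin{Thm}\label{A}
The following are equivalent.
\begin{enumerate}
\item[(a)] $T\times\K$ is finitely axiomatizable.
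\item[(b)] Some logic between $T\times\K$ and $T\times\lo{KT}$ is axiomatizable by formulas of bounded vertical depth.
\item[(c)] $T$ has the realization property.
\item[(d)] $T$ has the realization property for steps of size at most $b$.
\item[(e)] For every Horn logic $L$, the product $T\times L$ is axiomatized by $T$ (for $\Box_1$), $L$ (for $\Box_2$) and $\Sigma_T$.
\end{enumerate}
\end{Thm}

\begin{Cor}
If one of\/ $T\times\K$, $T\times\lo{KD}$ and $T\times\lo{KT}$ is finitely axiomatizable, then so is $T\times L$ for every finitely axiomatizable Horn logic $L$.
\end{Cor}

\begin{Exm}\label{cluster}
Let $F$ be a cluster, that is, a frame with the universal relation, with $n\ge3$ points. Then $F$ is maximal and the realization property fails. Take the clusters $C=\{c,c'\}$ and $N=\{1,2,3\}$, and put $Z(c)=\{1,2\}$ and $Z(c')=\{3\}$. The runs from $F$ to a cluster are the surjections. So a run that sends exactly one point to $c'$ realizes $Z$, and a run that sends exactly one point to $c$ does not. Thus $T\times\K$ is not finitely axiomatizable.
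\end{Exm}

\begin{Exm}\label{factor}
Suppose that, whenever $f\colon G\to C$ and $f'\colon G'\to C$ are onto runs and $G$ is maximal, there is a p-morphism $e\colon G\to G'$ with $f=f'e$. Then $T$ has the realization property: if $g$ is a witness for $e(x)$ and $u$ with respect to $f'$, then $ge$ is a witness for $x$ and $u$ with respect to $f$.

This applies when the variety of $T$-algebras has the amalgamation property. By local finiteness and duality, there are then a finite $T$-frame $D$ and onto p-morphisms $\alpha\colon D\to G$ and $\alpha'\colon D\to G'$ with $f\alpha=f'\alpha'$. Some cone of $D$ is mapped by $\alpha$ onto $G$, hence isomorphically, and this gives $e$.

It also applies when $n\le2$. The only case in which $f'$ is not an isomorphism is $|C|=1$ and $G'\cong F$ with two points. Then $C$ is not maximal, so $G\cong F$, and any isomorphism serves as $e$. Hence the three points of Example~\ref{cluster} are the least possible number.
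\end{Exm}

\begin{Exm}
The logic of a finite reflexive chain has the realization property. Here the rooted $T$-frames are chains. In a $T$-frame, say that $v$ \emph{follows} $u$ if $v$ is $u$ or the immediate successor of $u$. A run is then a sequence in which each term follows the previous one and the last term is a maximal point.

Let a run $f$ onto $C=\{c_0<\dots<c_k\}$ realize $Z$, and let $u\in Z(c_i)$. A witness for the last point of $f^{-1}(c_i)$ and $u$ shows that $u$ is followed by a point of $Z(c_{i+1})$ if $i<k$, and is maximal if $i=k$. A witness for the first point shows that $u$ follows a point of $Z(c_{i-1})$ if $i>0$. Iterating in both directions, we see that the identity on $C$ realizes $Z$. By composition, so does every run onto $C$.
\end{Exm}

In the rest of this subsection we prove Theorem~\ref{A}. The implications (a)$\Rightarrow$(b), (c)$\Rightarrow$(d) and (e)$\Rightarrow$(a) are clear. We begin with (b)$\Rightarrow$(c). The idea is to force an unsuitable run in one row, and to place the step that it cannot realize far away.

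\begin{Pro}
If $T$ lacks the realization property, then no logic between $T\times\K$ and $T\times\lo{KT}$ is axiomatizable by formulas of bounded vertical depth.
\end{Pro}

\begin{proof}
Take a step $\langle C,Z,N\rangle$ and onto runs $f\colon G\to C$ and $f'\colon G'\to C$ such that $G$ is maximal, $f'$ realizes $Z$, and $f$ does not. Given $d\ge1$, we define a bimodal frame $W$. The frame $\langle W,R_1\rangle$ is the disjoint union of $G$, copies $C^1,\dots,C^d$ of $C$, and $N$. The relation $R_2$ is the reflexive closure of
\[
\{(x,f(x)^1)\mid x\in G\}\cup\{(c^i,c^{i+1})\mid c\in C,\ 1\le i<d\}\cup\{(c^d,u)\mid u\in Z(c)\}.
\]
It suffices to show the following two claims:
\begin{itemize}
\item[(1)] every $\varphi\in T\times\lo{KT}$ of vertical depth at most $d$ is valid in $W$, and
\item[(2)] some formula of $T\times\K$ is not valid in $W$.
\end{itemize}

For (1), fix a valuation on $W$. At the points of $G$, the truth value of $\varphi$ does not change if $N$ is deleted. The remaining frame is a p-morphic image of $G\times H$, where $H=\{0,\dots,d\}$ carries the reflexive closure of the successor relation: send $(x,0)$ to $x$, and $(x,i)$ to $f(x)^i$ for $i\ge 1$. So $\varphi$ is true on $G$.

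Next, let $H'$ consist of $1,\dots,d$ and all runs $g\colon G'\to N$ with $f'Zg$. Every point of $H'$ sees itself, each $i<d$ sees $i+1$, and $d$ sees all the runs. Since $f'$ realizes $Z$, the map given by $(x,i)\mapsto f'(x)^i$ and $(x,g)\mapsto g(x)$ is a p-morphism from $G'\times H'$ to $W$. So $\varphi$ is true on every $C^i$. Finally, $N$ is a generated subframe of $W$, and it is the product of a $T$-frame with a reflexive point. So $\varphi$ is true on $N$.

For (2), regard $R_2$ as a relation from the finite frame $\langle W,R_1\rangle$ to itself. Let $a$ be a root of $G$, and put
\[
\theta=p_a\wedge\Box_2^{\le d}\sigma_{R_2}(\bar p,\bar p).
\]
This formula is true at $a$ when $\bar p$ describe the identity on $W$. We show that $\neg\theta\in T\times\K$. Otherwise $\theta$ is true at some $(a',y_0)$ in a model on $A\times H''$, where $A$ is a $T$-frame with root $a'$. By Lemma~\ref{read}, in each row $y$ reachable from $y_0$ in at most $d$ steps, $\bar p$ describe a run $f_y\colon A\to\langle W,R_1\rangle$. This run realizes $R_2$, and the witnesses are described in successor rows.

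The run $f_{y_0}$ maps $A$ onto $G$, so it is an isomorphism by maximality. We may thus assume that $A=G$ and that $f_{y_0}$ is the inclusion. The image of any run lies in a single summand of $\langle W,R_1\rangle$. Hence a witness for $a$ and $f(a)^1$ must be the map $x\mapsto f(x)^1$. Repeating the argument, we reach after $d$ steps a row that describes $x\mapsto f(x)^d$. This run realizes $R_2$, and its witnesses for points of $N$ are runs in $N$. So $f$ realizes $Z$, a contradiction.
\end{proof}

For (d)$\Rightarrow$(e), we need to replace a large frame by one of bounded size and then to recover runs in the original frame. Let $Q$ be a finite non-empty set of labels. Consider the triples $\langle A,a,\lambda\rangle$, where $A$ is a $T$-frame with root $a$ and $\lambda\colon A\to Q$. Let $\mathcal T(Q)$ be the set of their isomorphism types $[A,a,\lambda]$. We make it a frame by declaring that the successors of $[A,a,\lambda]$ are the types $[A_{a'},a',\lambda{\restriction}A_{a'}]$ with $a'\in R(a)$. This does not depend on the representative. For every $T$-frame $N$ and every $\lambda\colon N\to Q$, the map
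\[
\tp_\lambda\colon N\to\mathcal T(Q),\qquad \tp_\lambda(u)=[N_u,u,\lambda{\restriction}N_u],
\]
is a p-morphism, and $\tp_\lambda(u)$ determines $\lambda(u)$. The images of these maps cover $\mathcal T(Q)$, so $\mathcal T(Q)$ is a $T$-frame. Counting relations and labellings gives
\begin{equation}\label{bound}
|\mathcal T(Q)|\le n\,2^{n^2}|Q|^n\le b\qquad\text{whenever } |Q|\le2^{n+1}.
\end{equation}

\begin{Lem}[Lifting Lemma]\label{lift}
Assume (d). Let $N$ be a $T$-frame, $\lambda\colon N\to Q$ and $\tau=\tp_\lambda$. For every run $\bar g\colon G\to\tau[N]$ with $G$ maximal, there is a run $g\colon G\to N$ with $\tau g=\bar g$.
\end{Lem}

\begin{proof}
Let $a$ be a root of $G$, and choose $w\in N$ with $\tau(w)=\bar g(a)$. Put $B=N_w$ and $C=\tau[B]=\bar g[G]$. For each injective $\kappa\colon B\to\{1,\dots,n\}$, label $x\in B$ by $(\tau(x),\kappa(x))$, and let
\[
h_\kappa\colon B\to\mathcal T(C\times\{1,\dots,n\})
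\]
be the corresponding type map. It is an injective p-morphism. The union $M$ of the images of all the $h_\kappa$ is a generated subframe, hence a $T$-frame. Since $n^2\le2^{n+1}$, we have $|M|\le b$ by~\eqref{bound}. Let $\rho\colon M\to C$ send a type to the first component of the label of its distinguished point. Then $\rho h_\kappa=\tau{\restriction}B$ for all $\kappa$. Put $Z(c)=\rho^{-1}(c)$ for $c\in C$.

We claim that the run $\tau{\restriction}B$ realizes $Z$. Let $x\in B$ and $u\in Z(\tau(x))$, say $u=h_\kappa(x')$. Then $\tau(x')=\tau(x)$, so there is an isomorphism $\iota\colon B_x\to B_{x'}$ which preserves $\lambda$ and sends $x$ to $x'$. It restricts to isomorphisms between the smaller cones, so it also preserves $\tau$. Since $|B|\le n$, we can extend $\kappa\iota$ to an injective map $\kappa'\colon B\to\{1,\dots,n\}$. Now $\iota$ shows that $h_{\kappa'}(x)=h_\kappa(x')=u$. Hence $h_{\kappa'}$ is a witness for $x$ and $u$.

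So the step $\langle C,Z,M\rangle$ is realizable, and by (d) it is realized by $\bar g$. As $Z(\bar g(a))\ne\emptyset$, there is a run $g'\colon G\to M$ with $\rho g'=\bar g$. Choose $\kappa$ with $g'(a)\in h_\kappa[B]$. Then $g'[G]\subseteq h_\kappa[B]$, and the run $g=h_\kappa^{-1}g'$ satisfies $\tau g=\rho h_\kappa g=\bar g$.
\end{proof}

\begin{Pro}
Condition (d) implies condition (e).
\end{Pro}

\begin{proof}
Let $\Lambda$ be the logic axiomatized as in (e). By Lemma~\ref{ax}(1), $\Lambda\subseteq T\times L$. Let $U$ be the canonical model of $\Lambda$, with its Stone topology. Since $T$ and $L$ are canonical, $\langle U,R_1\rangle$ is a $T$-frame and $\langle U,R_2\rangle$ is an $L$-frame.

\smallskip
\emph{Claim.} Every run $f\colon G\to\langle U,R_1\rangle$ with $G$ maximal realizes $R_2$.
\smallskip

Fix $x_0\in G$ and $u_0\in R_2(f(x_0))$, and put $C=f[G]$. For a finite set $\Phi$ of formulas, identify two points of $U$ if they agree on all formulas built from $\Phi$ by Boolean connectives and $\Box_1$. Let $\pi_\Phi\colon U\to N_\Phi$ be the quotient map, where $N_\Phi$ carries the image of $R_1$. By local tabularity of $T$, there are finitely many classes, and each is defined by one of those formulas. It follows that $\pi_\Phi$ is a p-morphism, so $N_\Phi$ is a finite $T$-frame. We first find a run $g\colon G\to N_\Phi$ such that
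\begin{equation}\label{approx}
g(x_0)=\pi_\Phi(u_0)\quad\text{and}\quad g(x)\in\pi_\Phi[R_2(f(x))]\ \text{ for all }x\in G.
\end{equation}

For $v\in N_\Phi$, let the label $\lambda(v)$ consist of the set $\{c\in C\mid v\in\pi_\Phi[R_2(c)]\}$ and one bit recording whether $v=\pi_\Phi(u_0)$. There are at most $2^{n+1}$ labels. Put $\tau=\tp_\lambda$, $h=\tau\pi_\Phi$, and $Z(c)=h[R_2(c)]$ for $c\in C$. By~\eqref{bound}, the step $s=\langle C,Z,\tau[N_\Phi]\rangle$ has size at most $b$. The fibres of $h$ are definable, and the finitely many points of $C$ are separated by formulas. So, by Lemma~\ref{ax}(2), a substitution instance of $\ax(s)$ fails in $U$, whichever root of $C$ was fixed. Since $\Sigma_T\subseteq\Lambda$, the step $s$ is realizable.

By (d), there is a run $\bar g\colon G\to\tau[N_\Phi]$ with $fZ\bar g$ and $\bar g(x_0)=h(u_0)$. The Lifting Lemma gives a run $g\colon G\to N_\Phi$ with $\tau g=\bar g$. Recall that $\tau$ determines $\lambda$. Thus $g(x_0)$ has the same label as $\pi_\Phi(u_0)$, and each $g(x)$ has the same label as some point of $\pi_\Phi[R_2(f(x))]$. By the choice of labels, this gives~\eqref{approx}.

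Now let $K_\Phi$ be the set of maps $k\colon G\to U$ such that $\pi_\Phi k$ is a run satisfying~\eqref{approx}. It is a non-empty closed subset of the compact space $U^G$. If $\Phi\subseteq\Phi'$, then $\pi_\Phi$ factors through $\pi_{\Phi'}$ by a p-morphism, so $K_{\Phi'}\subseteq K_\Phi$. Hence some $k$ belongs to every $K_\Phi$. Taking $\Phi=\{\varphi\}$, we obtain for every formula $\varphi$ and every $x\in G$:
\begin{itemize}
\item $\varphi\in k(x_0)$ iff $\varphi\in u_0$;
\item if $\Box_2\varphi\in f(x)$, then $\varphi\in k(x)$;
\item $\Box_1\varphi\in k(x)$ iff $\varphi\in k(x')$ for all $x'\in R(x)$.
\end{itemize}
The first two items say that $k(x_0)=u_0$ and $fR_2k$. The third gives $R_1(k(x))=k[R(x)]$, because any point outside the finite set $k[R(x)]$ is separated from it by a formula. So $k$ is a witness for $x_0$ and $u_0$, which proves the Claim.

\smallskip
Finally, let $\varphi\notin\Lambda$, and take $u\in U$ at which $\varphi$ is false. Choose a maximal $G$ that maps onto the cone of $u$ in $\langle U,R_1\rangle$. Let $H$ be the set of all runs from $G$ to $\langle U,R_1\rangle$, where $f$ sees $g$ iff $fR_2g$. By the Claim, $(x,f)\mapsto f(x)$ is a bimodal p-morphism from $G\times H$ to $U$. Its image contains $u$, so $\varphi$ is not valid in $G\times H$.

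It remains to see that $H$ is an $L$-frame. It is a substructure of the direct power $\langle U,R_2\rangle^G$, so it satisfies the universal Horn sentences true in $\langle U,R_2\rangle$. Evaluation at any $x$ is a p-morphism from $H$ to $\langle U,R_2\rangle$, so $H$ also validates the variable-free formulas of $L$. Thus $\varphi\notin T\times L$.
\end{proof}

This completes the proof of Theorem~\ref{A}.

\subsection{Five points suffice to exclude finite and canonical axiomatizations}\label{sP}

Example~\ref{cluster} does not carry over to $\lo{S5}$, since every extension of $\lo{S5}\times\lo{S5}$ is finitely axiomatizable~\cite{BezHod}. We need an obstruction that does not rely on long vertical paths.

Let $P=\{r,m,a_1,a_2,a_3\}$ be the reflexive poset in which $r$ is the least point and $m<a_1$ is the only other strict comparison. In this subsection and the next, $T=\Log P$.

Let $H$ be a frame, $z\in H$, and $Y=H\setminus\{z\}$. For a non-empty set $X$, we obtain a frame $H[X]$ on the disjoint union of $Y$ and $X$ by replacing $z$ with the points of $X$. Each of them is related to the points of $Y$, in both directions, as $z$ was. If $z$ is irreflexive, the relation on $X$ is empty. If $z$ is reflexive, it is either the identity or the universal relation, and this choice is fixed together with $H$ and $z$. In every case, a surjection $X\to X'$, extended by the identity on $Y$, is a p-morphism from $H[X]$ onto $H[X']$.

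\begin{Def}
A Kripke complete logic $L$ \emph{admits twins} if there are a descriptive frame $H$, an isolated point $z$, and a point $y_0\ne z$ with $z\in R(y_0)$, such that $H[X]$ is an $L$-frame for every finite non-empty $X$.
\end{Def}

\begin{Exm}\label{twins}
Every Kripke complete logic contained in $\lo{S5}$, $\lo{GL}$ or $\lo{Grz}$ admits twins. Take $H=\{y_0,z\}$ so that the frames $H[X]$ are, respectively, clusters, irreflexive forks or reflexive forks.
\end{Exm}

\begin{Thm}\label{B}
Suppose that $L$ admits twins, and let $\Lambda$ be a logic with $T\times\K\subseteq\Lambda\subseteq T\times L$.
\begin{enumerate}
\item In every axiomatization of $\Lambda$, the non-canonical axioms involve infinitely many variables.
\item The class of frames for $\Lambda$ is not closed under ultraproducts.
\end{enumerate}
\end{Thm}

For the proof, fix $H$, $z$ and $y_0$ as in the definition. A \emph{graph} $\Gamma$ consists of non-empty sets $V$ and $E$ and two maps $e\mapsto e^-$ and $e\mapsto e^+$ from $E$ to $V$. A \emph{loop} is an edge $e$ with $e^-=e^+$. A colouring of $V$ is \emph{proper} if $e^-$ and $e^+$ have different colours for every $e$. A \emph{quotient map} of graphs is a pair of surjections, on vertices and on edges, that commutes with taking endpoints. In a \emph{Stone graph}, $V$ and $E$ are Stone spaces and the endpoint maps are continuous.

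Given $\Gamma$, let $*$ be a new point. We define a reflexive poset $A(\Gamma)$ with three levels
\[
A_0=\{r_v\mid v\in V\}\cup\{r_e\mid e\in E\},\quad A_1=\{m_v\mid v\in V\cup\{*\}\},\quad A_2=V\cup\{*\}.
\]
The points of $A_2$ are maximal, and
\[
R(m_v)=\{m_v,v\},\qquad R(r_v)=\{r_v,m_v,v\},\qquad R(r_e)=\{r_e,m_*,*,e^-,e^+\}.
\]
Thus the cone of $r_e$ is isomorphic to $P$ unless $e$ is a loop. Let $I$ be the reflexive chain $0<1<2$, and let $\ell\colon P\to I$ be the p-morphism with $\ell(r)=0$, $\ell(m)=1$ and $\ell(a_j)=2$.

We now define a bimodal frame $U(\Gamma)$. Under $R_1$, it is the disjoint union of $A(\Gamma)$ and a copy $I\times\{y\}$ of $I$ for each $y\in Y$. Under $R_2$, it is the disjoint union of the three frames $H[A_i]$, where $(i,y)$ plays the role of $y$ in $H[A_i]$. A quotient map $\Gamma\to\Delta$ induces a p-morphism from $A(\Gamma)$ to $A(\Delta)$ which maps each level onto the same level. Hence it induces a bimodal p-morphism from $U(\Gamma)$ onto $U(\Delta)$.

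If $\Gamma$ is a Stone graph, we topologize $U(\Gamma)$ as the sum of three copies of $Y$, three copies of $V$, one copy of $E$ and two isolated points. This is a descriptive frame. Indeed, on each summand $R_1$ is the union of the graphs of finitely many continuous maps. As for $R_2$, the successors of a point of $H[A_i]$ form a closed subset of $Y$ together with $\emptyset$, a singleton, or $A_i$. The predecessors of a clopen set $O$ form a clopen subset of $Y$, since $H$ is descriptive and $z$ is isolated, together with $\emptyset$, $O\cap A_i$, or $A_i$.

\begin{Lem}\label{loop}
If $\Delta$ is a finite graph with a loop, then $T\times L$ is valid in $U(\Delta)$.
\end{Lem}

\begin{proof}
Let $X$ be the finite set of p-morphisms $g\colon P\to A(\Delta)$ with $g(x)\in A_{\ell(x)}$ for all $x$. Listing the values at $r,m,a_1,a_2,a_3$, we see that $X$ contains
\[
(r_v,m_v,v,v,v)\ \text{ for } v\in V,\qquad (r_e,m_*,*,e^-,e^+)\ \text{ for } e\in E.
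\]
If $e$ is a loop at $v$, then $X$ also contains $(r_e,m_*,*,*,v)$ and $(r_e,m_*,*,v,*)$. So, for each $x\in P$, the map $g\mapsto g(x)$ sends $X$ onto $A_{\ell(x)}$. It follows that
\[
(x,y)\mapsto(\ell(x),y)\ \text{ for } y\in Y,\qquad (x,g)\mapsto g(x)\ \text{ for } g\in X,
\]
defines a p-morphism from $P\times H[X]$ onto $U(\Delta)$.
\end{proof}

The first two families of maps in this proof exist for every graph and cover $A(\Delta)$. So $A(\Delta)$ is always a $T$-frame.

\begin{Lem}\label{low}
For every $c\ge2$ there is a formula $\varphi_c\in T\times\K$ which is not valid in $U(\Gamma)$ whenever $\Gamma$ has a proper colouring with $c$ colours. The same formula works for every frame $H$ with points $y_0\ne z$ such that $z\in R(y_0)$.
\end{Lem}

\begin{proof}
For a finite graph $\Delta$ without loops, let $s_\Delta$ be the step $\langle I,Z,A(\Delta)\rangle$ with $Z(i)=A_i$. We show that it is not realizable. Suppose that a run $f$ from $G$ onto $I$ realizes $Z$. A witness for a root of $G$ and a point $r_e$ maps $G$ onto a copy of $P$. Since $|G|\le5$, it is an isomorphism, so we may assume that $G=P$ and $f=\ell$.

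Let $g$ be a witness for $a_2$ and $*$. Then $g(r)$ is a point of $A_0$ below $*$, so $g(r)=r_{e'}$ for some edge $e'$. The cone of $r_{e'}$ has five points, so $g$ is injective. But $g(m)\in A_1$ forces $g(m)=m_*$, and then $g(a_1)=*=g(a_2)$, a contradiction.

Let $\varphi_c$ be the conjunction of the formulas $\ax(s_\Delta)$, where $\Delta$ ranges over the isomorphism types of loopless graphs with at most $c$ vertices and at most $c^2$ edges. By Lemma~\ref{ax}(1), $\varphi_c\in T\times\K$.

A proper colouring of $\Gamma$ with $c$ colours gives a quotient map onto such a $\Delta$: send a vertex to its colour, and an edge to the pair of colours of its endpoints. Fix a vertex $v$ of $\Delta$, and extend the induced map $A(\Gamma)\to A(\Delta)$ by sending each chain $I\times\{y\}$ onto $r_v<m_v<v$. This is a p-morphism $h\colon\langle U(\Gamma),R_1\rangle\to A(\Delta)$, and $h[R_2(i,y_0)]$ is the whole of level $i$ of $A(\Delta)$. By Lemma~\ref{ax}(2), applied to the cone $I\times\{y_0\}$, the formula $\ax(s_\Delta)$ is not valid in $U(\Gamma)$.
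\end{proof}

\begin{Lem}\label{high}
Let $\varphi\in T\times L$ have at most $k$ variables.
\begin{enumerate}
\item If\/ $\Gamma$ has no proper colouring with $8^k$ colours, then $\varphi$ is valid in $U(\Gamma)$.
\item If\/ $\Gamma$ is a Stone graph with no continuous proper colouring with $8^k$ colours, then $\varphi$ is valid in the descriptive frame $U(\Gamma)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Take a valuation of the variables of $\varphi$, which in case (2) is clopen. Colour each vertex $v$ by the truth values of these variables at $r_v$, $m_v$ and $v$. This uses at most $8^k$ colours, and in case (2) it is continuous. So it is not proper. Colour each edge $e$ by the truth values at $r_e$ together with the colours of $e^-$ and $e^+$.

The colours that occur form a finite graph $\Delta$ with a loop, and the colouring is a quotient map $\Gamma\to\Delta$. The valuation is the preimage of a valuation on $U(\Delta)$ under the induced p-morphism. By Lemma~\ref{loop}, $\varphi$ is true at every point.
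\end{proof}

The next lemma separates proper colourings from continuous ones. Hodkinson and Venema~\cite{HV} obtain such a separation from inverse systems of finite graphs. For the weak form needed here, a variant of the Borsuk graph is enough.

\begin{Lem}\label{sphere}
For all $c\ge2$ and $d\ge1$, there is a Stone graph with chromatic number $c$ that has no continuous proper colouring with $d$ colours.
\end{Lem}

\begin{proof}
Let $\eta$ be a continuous map from the Cantor space $V$ onto the sphere $S^d$. Let $E=\{(v,w)\mid\eta(v)=-\eta(w)\}$, a closed subset of $V^2$, with the projections as endpoint maps. Choosing one point from each antipodal pair gives a proper colouring with two colours. A continuous proper colouring with $d$ colours would cover $S^d$ by $d$ closed sets, none containing an antipodal pair. This contradicts the Lusternik--Schnirelmann theorem~\cite[Thm.~2.1.1]{Mat}, by which one of any $d+1$ closed sets covering $S^d$ contains such a pair. Now add a disjoint complete graph on $c$ vertices.
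\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
(1) Suppose that $\Sigma_0\cup\Sigma_1$ axiomatizes $\Lambda$, where $\Sigma_0$ involves only $k$ variables and every member of $\Sigma_1$ is canonical. Put $c=8^k+1$. The formula $\varphi_c$ belongs to $\Lambda$, so it is derivable from $\Sigma_0$ and a finite set $\Sigma_2\subseteq\Sigma_1$. Say that $\Sigma_2$ involves $k'$ variables, and take $\Gamma$ from Lemma~\ref{sphere} with $d=8^{k'}$.

By Lemma~\ref{high}(1), $\Sigma_0$ is valid in the frame $U(\Gamma)$. By Lemma~\ref{high}(2), $\Sigma_2$ is valid in the descriptive frame $U(\Gamma)$, and by canonicity also in the underlying frame. So $\varphi_c$ is valid in $U(\Gamma)$, contrary to Lemma~\ref{low}.

(2) By a theorem of Erd\H os~\cite{Erd}, there are finite graphs whose girth and chromatic number are both arbitrarily large. Taking disjoint unions and orienting the edges, we obtain for each $j$ a graph $\Gamma_j$ of girth greater than $j$ with no proper finite colouring. By Lemma~\ref{high}(1), each $U(\Gamma_j)$ is a frame for $\Lambda$.

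A non-principal ultraproduct of these frames is isomorphic to the frame $U(\Gamma)$ built from the ultraproduct $\Gamma$ of the $\Gamma_j$ and the corresponding ultrapower of $H$. The graph $\Gamma$ has no loops and no cycles, even when directions are ignored. So it has a proper colouring with two colours, and the ultraproduct refutes $\varphi_2$ by Lemma~\ref{low}.
\end{proof}

\subsection{A dichotomy for transitive logics}\label{sK4}

For canonical transitive logics, Theorem~\ref{B} leaves only the trivial exception.

\begin{Thm}\label{C}
Let $L$ be a canonical extension of\/ $\lo{K4}$. The following are equivalent.
\begin{enumerate}
\item[(a)] $L$ is tabular.
\item[(b)] $\Log P\times L$ is finitely axiomatizable.
\item[(c)] $\Log P\times L$ is axiomatizable with finitely many variables.
\item[(d)] $\Log P\times L$ is axiomatizable by canonical formulas.
\item[(e)] The frames for $\Log P\times L$ form an elementary class.
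\end{enumerate}
\end{Thm}

If $L=\Log F'$ with $F'$ finite, then $\Log P\times L=\Log(P\times F')$ is tabular, and (b)--(e) follow. The converse implications follow from Theorem~\ref{B} and the next lemma, whose proof is close in spirit to the analysis of pretabular logics in~\cite{Blok}.

\begin{Lem}
Every canonical non-tabular extension $L$ of\/ $\lo{K4}$ admits twins.
\end{Lem}

\begin{proof}
It suffices to find an $L$-frame of the form $H[X]$ with $X$ infinite, where $H$ is any frame in which some $y_0\ne z$ sees $z$. Indeed, for finite $X'$, the frame $H[X']$ is then a p-morphic image of $H[X]$, so $\ue(H[X'])$ is an $L$-frame by canonicity. Since $X'$ is finite, $\ue(H[X'])\cong(\ue H)[X']$. Moreover, $\ue H$ is a descriptive frame in which $z$ is isolated. We distinguish two cases.

\emph{Case 1: the $L$-frames contain arbitrarily long paths of distinct points.} Let $W$ be the canonical frame of $L$. For each $k$, consider the sequences $(x_i)\in W^\omega$ such that, for all $i<k$, we have $x_{i+1}\in R(x_i)$, $p_i\in x_i$, and $p_j\notin x_i$ for $j<i$. They form a non-empty closed set. By compactness, $W$ contains an infinite path $x_0,x_1,\dots$ of distinct points.

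By transitivity, each $x_i$ sees a member of every infinite subset of this path. Hence the non-principal ultrafilters containing the path all see one another in the $L$-frame $\ue W$. So $\ue W$ has an infinite cluster. Let $y_0$ be one of its points and $X$ the set of the others. Then $\ue W$ has the form $H[X]$.

\emph{Case 2: the lengths of such paths are bounded.} Then all clusters in $L$-frames are finite, and $L$ has finite depth. By Segerberg's theorem (see~\cite[Ch.~12]{CZ}), $L$ is locally tabular. As $L$ is Kripke complete and not tabular, there is no finite bound on the size of its rooted frames. So the set
\[
\Bigl\{\Diamond\Bigl(p_i\wedge\bigwedge_{j<i}\neg p_j\Bigr)\Bigm| i<\omega\Bigr\}
\]
is consistent, and the canonical frame has an infinite cone $W$. Let $W_0$ be its root cluster. Since the depth is finite, we may pass to a smaller cone and assume that every point outside $W_0$ has a finite cone.

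Let $W_1$ be the union of the minimal clusters of $W\setminus W_0$, and let $W_2=W\setminus(W_0\cup W_1)$. The infinite set $W\setminus W_0$ is covered by the finite cones of the points of $W_1$. So $W_1$ contains infinitely many clusters.

Collapse each cluster of $W_1$ to a point, and identify the points of $W_2$ that satisfy the same variable-free formulas. The set $W_2$ is closed under successors, and by local tabularity it splits into finitely many classes, each defined within $W_2$ by a variable-free formula. So the quotient map is a p-morphism, and the quotient is an $L$-frame.

By the pigeonhole principle, the image of $W_1$ has an infinite subset $X$ whose points have the same successors in the image of $W_2$, and are all reflexive or all irreflexive. Distinct points in the image of $W_1$ are unrelated, and their strict predecessors are exactly the points of $W_0$. Thus the quotient has the form $H[X]$, with any $y_0\in W_0$.
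\end{proof}

\section{Applications to decidability, many-valued logics and canonicity}\label{app}

Condition (d) of Theorem~\ref{A} concerns finitely many steps and runs, and they can be listed effectively from $F$. This gives the following.

\begin{Cor}
It is decidable, given a finite frame $F$, whether $\Log F\times\K$ is finitely axiomatizable. The set\/ $\Sigma_{\Log F}$ is computable from $F$.
\end{Cor}

Our results can also be read in many-valued terms. Let $F^+$ be the Boolean algebra of subsets of $F$, with its modal operator as an additional unary connective. A valuation on $F\times H$ is the same thing as an $F^+$-valued valuation on $H$, and $\Box_2$ is then computed as the infimum over successors. Hence $\Log F\times L$ is the set of valid formulas of the $F^+$-valued modal logic over the $L$-frames. The translation of~\cite{BCN} reduces validity in that logic effectively to two-valued validity over the same frames. So $\Log F\times L$ is decidable whenever $L$ is. Example~\ref{cluster} shows that finite axiomatizability does not transfer in this way: the modal logic of all frames with values in a certain eight-element algebra is not finitely axiomatizable as a normal bimodal logic.

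Finally, if the $L$-frames form an elementary class, then the frames $P\times H$ with $H$ an $L$-frame are closed under ultraproducts, up to isomorphism. By a theorem of Goldblatt~\cite{Gold}, the logic of any class of frames closed under ultraproducts is canonical. Moreover, the product of a tabular and a locally tabular logic is locally tabular~\cite{GSS,SS}. Together with Example~\ref{twins} and Theorem~\ref{B}, this yields:

\begin{Cor}
For $L\in\{\K,\lo{KT},\lo{KB},\lo{K4},\lo{S4},\lo{S5}\}$, the logic $\Log P\times L$ is decidable and canonical. Each of its axiomatizations contains infinitely many non-canonical formulas, and its frames do not form an elementary class. For $L=\lo{S5}$ it is also locally tabular.
\end{Cor}

\section{Conclusion}\label{con}

A tabular factor can destroy finite axiomatizability in two ways. The choice of a run can be carried along an arbitrarily long vertical path, which forces unbounded depth. Or the existence of a run can depend on a graph having a loop, which forces unboundedly many variables. For products with $\K$, Theorem~\ref{A} shows that the second obstruction never occurs without the first: an axiomatization of bounded vertical depth can always be replaced by a finite one of vertical depth at most one.

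Some questions remain. The realization property is sufficient for the finite axiomatizability of products with $\lo{K4}$, $\lo{S4}$ and $\lo{S5}$, but the finite clusters show that it is not necessary for $\lo{S5}$. We do not have an exact criterion for these three logics. We also do not know whether canonicity can be weakened to Kripke completeness in Theorem~\ref{C}; the first cases to examine are $\lo{GL.3}$ and $\lo{Grz.3}$. Finally, we have not tried to optimize the bound $b$, and the complexity of deciding the realization property is left open.

\end{document}
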